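\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:collapsed}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\acl}{acl}
\newcommand{\strong}{\leqslant}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CCb}{\bar{\mathcal{C}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Z}{\mathbb{Z}}

\title[Indifference to arity]{Indifference to arity in Hrushovski's ab initio construction, and its failure after collapse}
\author{Claude}
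\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Hrushovski's non-collapsed ab initio construction for any countable signature is isomorphic to a proper parameter-free reduct of the construction for a single relation of arity at least three, whatever its symmetry. This frees a theorem of Mermelstein from the assumption of equal arities and answers a question of Hasson and Mermelstein. In contrast, one strongly minimal ab initio construction can be a reduct of another only if the arities are equal and the symmetry groups are conjugate.
\end{abstract}

\maketitle

\section{Introduction}

Hrushovski's counterexample \cite{Hru} to Zilber's trichotomy conjecture is assembled from finite structures in which no set carries more relations than it has points. Amalgamating all such structures gives an $\omega$-stable limit, the \emph{non-collapsed} ab initio construction. Bounding the number of copies of certain extensions by a function $\mu$ gives the \emph{collapsed} construction, which is strongly minimal. In either case one chooses the arity $n\geq 3$ of the relation and a group $\fg\leq S_n$ under which it is invariant. We denote the limits by $\M_\fg$ and $\D_{\fg,\mu}$.

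The study of reducts of these structures was begun by Hasson and Mermelstein \cite{HM13}, who showed that symmetrizing the ternary relation gives a proper reduct of the non-collapsed construction. Mermelstein \cite{Mer} then proved that symmetry can also be removed: for fixed $n$ and all $\fg,\fh\leq S_n$, the structure $\M_\fh$ is isomorphic to a proper reduct of $\M_\fg$, and the two have isomorphic pregeometries.

The statement about pregeometries cannot be extended to different arities, by a theorem of Evans and Ferreira \cite{EF1}. For reducts, lowering the arity is easy if parameters are allowed. The best result on raising it is in \cite{HM17}: for $0<r<n$, the $n$-ary construction has a reduct with the \emph{pregeometry} of the $r(n-r+1)$-ary one. For $n=3$ this reaches arity $4$. The reduct is not itself one of the structures $\M_\fh$, so the step cannot be iterated, and \cite{HM17} asks whether the pregeometries of all higher arities occur.

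\subsection{Structure and results}

In Section \ref{sec:general} we define the non-collapsed construction $\M_\sigma$ for a countable signature $\sigma$, in which each symbol has its own arity and symmetry group, and recall Mermelstein's criterion for reduction. In Section \ref{sec:noncollapsed} we prove the main theorem.

\begin{thmA}
Let $\sigma,\tau$ be countable signatures, where $\sigma$ has a symbol of arity at least $3$. Then $\M_\tau$ is isomorphic to a proper reduct of $\M_\sigma$, defined without parameters. In particular, $\M_\fh$ is isomorphic to a proper reduct of $\M_\fg$ for all $n,m\geq 3$, $\fg\leq S_n$ and $\fh\leq S_m$.
\end{thmA}

So the question of \cite{HM17} has a positive answer, witnessed by the higher-arity constructions themselves. As in \cite{Mer}, we code a related tuple by a copy of a finite hypergraph, disregard copies that overlap heavily, and look for an edge used by only one copy. The new ingredients are the coding hypergraphs, which are modified discrete tori, and a double count that finds such an edge. The count uses the orientation given by Hall's marriage theorem, a tool brought to these structures by Evans \cite{Eva}. Coding infinitely many relations by finite configurations is also familiar from Hrushovski's encoding of $\omega$-categorical structures, see \cite{GJKMP}.

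Both \cite{Mer} and \cite{HM17} express the expectation that their results have strongly minimal analogues, noting that collapse has essentially no effect on the geometry \cite{EF2}. In Section \ref{sec:collapsed} we show that the direct analogue of the reduction theorem is false, however the multiplicity functions are chosen.

\begin{thmB}
Let $n,m\geq 3$, $\fg\leq S_n$ and $\fh\leq S_m$. If $\D_{\fh,\nu}$ is isomorphic to a reduct of $\D_{\fg,\mu}$, with parameters allowed, then $m=n$ and $\fh$ is conjugate to $\fg$.
\end{thmB}

Conjugate groups do occur, by permuting variables. The theorem concerns Hrushovski's original way of imposing the bounds, recalled in Definition \ref{def:violation}. We make no claim about modified collapses, and we do not decide whether $\D_{\fg,\nu}$ can be a proper reduct of $\D_{\fg,\mu}$.

\section{Amalgamation classes and their reducts}\label{sec:general}

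We write $XY$ for $X\cup Y$, and treat tuples as sets when convenient.

\begin{definition}
A \emph{signature} $\sigma$ is a countable family of symbols $R_i$, each with an arity $n_i\geq1$ and a group $\fg_i\leq S_{n_i}$. In a \emph{$\sigma$-structure}, $R_i$ is a $\fg_i$-invariant set of tuples with distinct entries. Each $\fg_i$-orbit in $R_i$ counts as one \emph{edge}. If $X\setminus Y$ is finite, let
\[
\delta(X/Y)=|X\setminus Y|-|\{\text{edges in $XY$ that meet $X\setminus Y$}\}|,\qquad \delta(X)=\delta(X/\emptyset).
\]
A subset $Y$ of a structure $N$ is \emph{strong}, written $Y\strong N$, if $\delta(X/Y)\geq 0$ for all finite $X\subseteq N$. Let $\CCb_\sigma$ be the class of structures in which $\emptyset$ is strong, and $\CC_\sigma$ the class of its finite members.
\end{definition}

An ordered relation that allows repeated entries fits this setting too: split it into one symbol for each pattern of equalities.

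We use the following standard facts freely. The function $\delta$ is submodular, so $\delta(X/Y)\leq\delta(X/Y')$ when $X\cap Y\subseteq Y'\subseteq Y$. The relation $\strong$ is transitive and strong sets are closed under intersection. Hence each set $X$ in $N\in\CCb_\sigma$ has a \emph{strong closure} $\Lambda(X)$. If $C\strong N$ and $X$ is finite, then $\Lambda(CX)\setminus C$ is finite. The \emph{dimension} $d(X/C)=\delta(\Lambda(CX)/C)$ is the least value of $\delta(Y/C)$ for $Y\supseteq X$, and it defines a pregeometry.

A structure $E=E_1E_2$ is the \emph{free amalgam} of $E_1$ and $E_2$ over $A=E_1\cap E_2$ if each of its edges lies in $E_1$ or in $E_2$. In that case $A\strong E_2$ implies $E_1\strong E$. The \emph{generic structure} $\M_\sigma$ is the unique countable member of $\CCb_\sigma$ such that whenever $A\strong\M_\sigma$ and $A\strong B\in\CC_\sigma$, there is a strong embedding of $B$ into $\M_\sigma$ over $A$. Isomorphisms between its finite strong subsets extend to automorphisms.

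\subsection{Reduction}

A \emph{reduct} of $N$ is a structure on the same set whose relations are definable in $N$, possibly with parameters. It is \emph{proper} if $N$ is not in turn a reduct of it. The next criterion is due to Mermelstein \cite[Section 2.2]{Mer}. We include its short proof.

\begin{prop}\label{prop:criterion}
Suppose that a family of parameter-free formulas defines in each $N\in\CCb_\sigma$ a $\tau$-structure $\widehat N$, and that:
\begin{enumerate}
\item[P1.] If $A\strong N$ is finite, then $\widehat N$ induces $\widehat A$ on $A$.
\item[P2.] If $A\in\CC_\sigma$, then $\widehat A\in\CC_\tau$.
\item[P3.] If $A\in\CC_\sigma$ and $\widehat A\strong B\in\CC_\tau$, then $A\strong E$ and $B\strong\widehat E$ for some $E\in\CC_\sigma$.
\end{enumerate}
Then $\widehat\M_\sigma\cong\M_\tau$. Moreover, an $n$-ary symbol $R$ of $\sigma$ is not definable with parameters in $\widehat\M_\sigma$, provided that:
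\begin{enumerate}
\item[P4.] If $A'$ extends $A\in\CC_\sigma$ by $n$ points and no edges, and $A''$ is $A'$ with one $R$-edge added on the new points, then $\widehat{A'}=\widehat{A''}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A\strong B\in\CC_\sigma$ and $X\subseteq B$. Applying P1 and P2 to the free amalgam of $t$ copies of $B$ over $A$ gives $0\leq\delta(\widehat A)+t\,\delta_{\widehat B}(X/A)$ for every $t$. So $\widehat A\strong\widehat B$. It follows that $\widehat\M_\sigma\in\CCb_\tau$, and that finite strong subsets of $\M_\sigma$ are strong in $\widehat\M_\sigma$.

Let $X\strong\widehat\M_\sigma$ and $X\strong B\in\CC_\tau$. Choose a finite $A\strong\M_\sigma$ containing $X$. Apply P3 to the free amalgam of $\widehat A$ and $B$ over $X$, and embed the resulting $E$ strongly in $\M_\sigma$ over $A$. This embeds $B$ strongly in $\widehat\M_\sigma$ over $X$, so $\widehat\M_\sigma$ is generic.

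Finally, given a finite $A\strong\M_\sigma$, embed $A'$ and $A''$ strongly over $A$. By P4, some automorphism of $\widehat\M_\sigma$ fixes $A$ pointwise and maps one to the other. It does not preserve $R$.
\end{proof}

\section{Varying arity in the non-collapsed construction}\label{sec:noncollapsed}

\begin{theorem}\label{thm:main}
Let $\sigma,\tau$ be countable signatures, where $\sigma$ has a symbol of arity at least $3$. Then $\M_\tau$ is isomorphic to a proper reduct of $\M_\sigma$, defined without parameters.
\end{theorem}

The essential case is that of one fully symmetric symbol of arity $n\geq3$. Fix $n$, write $\CC_n,\CCb_n,\M_n$ for this signature, and call its structures \emph{hypergraphs}.

A \emph{subgraph} consists of some vertices and some of the edges on them, so it need not be induced. Subgraphs satisfy $\delta(H\cup H')+\delta(H\cap H')=\delta(H)+\delta(H')$. The \emph{degree} of a vertex is the number of edges containing it, and the \emph{distance} between two vertices is the least number of edges in a path joining them. A \emph{triangle} is a set of three edges whose three pairwise intersections have distinct representatives, called its corners. A hypergraph is \emph{triangle-connected} if any two edges are linked by a sequence of edges in which consecutive terms lie in a common triangle.

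\subsection{Definable reduction}

We first list what is needed of the coding hypergraphs.

\begin{definition}
Let $m,K\geq 1$. An \emph{$(m,K)$-net} is a finite hypergraph $Q$ with a tuple of vertices $a=(a_1,\dots,a_m)$, its \emph{base}, such that:
\begin{enumerate}[(N1)]
\item $\delta(Q)=m-1$, and $Q$ has more than $K$ edges and no isolated vertices.
\item $a_j$ is the only vertex of degree $n(j+1)$, and distinct base vertices are at distance at least $3$.
\item Every non-empty proper subgraph $H$ has $\delta(H)\geq\max\{1,|H\cap a|\}$. If $H$ has more than $K$ vertices, then $\delta(H)\geq m$.
\item $Q$ is triangle-connected. In a triangle-connected subgraph with at most $K$ edges, all degrees are at most $n$.
\item Given any $m-1$ vertices, fewer than half of the edges contain a vertex within distance $K$ of one of them.
\end{enumerate}
\end{definition}

Proposition \ref{prop:nets} will provide an $(m,K)$-net for every $m$ and all large $K$. Enumerate $\tau$ as $S_1,S_2,\dots$, with arities $m_j$ and groups $\fh_j$. Choose successively $(m_j,K_j)$-nets $Q_j$ such that $K_j\geq|Q_i|$ for $i<j$. By (N1), both $K_j$ and $|Q_j|$ are strictly increasing.

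\begin{definition}
A \emph{copy of type $j$} in a hypergraph $N$ is a subgraph isomorphic to $Q_j$. By (N2), it has a well-defined base. It is \emph{clean} if, for each $i\leq j$, it shares at most $K_i$ edges with every other copy of type $i$. Let $\widehat N$ be the $\tau$-structure on $N$ in which $S_j$ is the union of the $\fh_j$-orbits of the bases of clean copies of type $j$.
\end{definition}

The definition of $S_j$ mentions only $Q_1,\dots,Q_j$, so it is first-order and parameter-free. We verify P1--P4, leaving P2 for last.

\begin{lemma}\label{lem:P1}
The map $N\mapsto\widehat N$ satisfies P1 and P4.
\end{lemma}

\begin{proof}
Let $A\strong N$, and let $P$ be a copy of type $i$ that has its base in $A$, or more than $K_i$ vertices in $A$. Let $H$ be the subgraph that $P$ induces on $P\cap A$. If $H\neq P$, then (N3) gives $\delta(P/A)\leq\delta(P)-\delta(H)<0$, which is impossible. So $P\subseteq A$.

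Any set of edges of $N$ covers at least as many vertices. Thus a copy with base in $A$ lies in $A$, and so does any copy witnessing that it is not clean. This gives P1. An edge disjoint from all other edges belongs to no copy, which gives P4.
\end{proof}

\begin{lemma}\label{lem:P3}
The map $N\mapsto\widehat N$ satisfies P3.
\end{lemma}

\begin{proof}
Let $\widehat A\strong B\in\CC_\tau$. For each edge $e$ of $B$ not contained in $A$, say an $S_j$-edge, take a copy $P_e$ of $Q_j$ whose base represents $e$ and whose other vertices are new. Let $E$ consist of the points of $B$ and the new vertices, with the edges of $A$ and of the $P_e$. Every edge of $P_e$ contains a new vertex, by (N2).

Let $A\subseteq X\subseteq E$. By (N3), $\delta(P_e\cap X)-|e\cap X|$ is non-negative unless $P_e\subseteq X$, in which case it is $-1$. Therefore
\[
\delta_E(X/A)=|(X\cap B)\setminus A|+\sum_e\bigl(\delta(P_e\cap X)-|e\cap X|\bigr)\geq\delta_B(X\cap B/A)\geq0.
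\]
So $A\strong E$ and $E\in\CC_n$.

If a triangle had exactly one or two of its edges in $P_e$, two base vertices of $P_e$ would be at distance at most $2$ in $P_e$. So by (N4), every copy $P$ in $E$ is a subgraph of $A$ or of a single $P_e$. In the latter case let $i$ and $j$ be the types of $P$ and $P_e$. Size excludes $i>j$. If $i<j$, then $P$ has at most $K_j$ edges and a vertex of degree $2n$, contrary to (N4). Hence $P=P_e$.

It follows that each $P_e$ is clean, and that a copy in $A$ is clean in $E$ exactly when it is clean in $A$. Thus $\widehat E$ is $B$ together with some isolated points, and $B\strong\widehat E$.
\end{proof}

The obstacle to P2 is that clean copies may still share edges.

\begin{lemma}\label{lem:private}
If $\mathcal F$ is a non-empty family of clean copies in $A\in\CC_n$, then some edge belongs to exactly one member of $\mathcal F$.
\end{lemma}

\begin{proof}
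By Hall's theorem there is an injection $h$ from the edges of $A$ to its vertices with $h(e)\in e$. A \emph{root} of a copy $P$ is a vertex of $P$ that is not the image of an edge of $P$. If $P$ has type $i$, it has exactly $\delta(P)=m_i-1$ roots. Call an edge of $P$ \emph{shallow} in $P$ if it has a vertex within distance $K_i$ of a root, distance being measured in $P$. Otherwise call it \emph{deep} in $P$.

We claim that an edge $e$ is deep in at most one member of $\mathcal F$. Suppose $e$ belongs to distinct members $P,P'$, of types $i\leq j$. Let $H$ be the connected component of $e$ in the subgraph $P\cap P'$. As $P'$ is clean, $H$ has at most $K_i\leq K_j$ edges. So $H\neq P$, and $\delta(H)\geq1$ by (N3). Choose a vertex $v$ of $H$ that is not the image of an edge of $H$. If $v$ were a root of neither copy, then by injectivity it would be the image of a common edge, and that edge would belong to $H$. So $v$ is a root of $P$ or of $P'$, and $e$ is shallow in that copy.

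Now suppose that every edge of $\bigcup\mathcal F$ belongs to at least two members. Then each edge is shallow in at least as many members as it is deep in. By (N5), however, each member has more deep edges than shallow ones. Summing the first statement over edges and the second over members gives a contradiction.
\end{proof}

\begin{lemma}\label{lem:P2}
The map $N\mapsto\widehat N$ satisfies P2.
\end{lemma}

\begin{proof}
Let $Y\subseteq A\in\CC_n$. By repeated use of Lemma \ref{lem:private}, list the clean copies with base in $Y$ as $P_1,\dots,P_t$, so that each has an edge belonging to no earlier one. Let $H_0$ be $Y$ with no edges, and let $H_s=H_{s-1}\cup P_s$. Then $P_s\cap H_{s-1}$ is a proper subgraph of $P_s$ containing its base, so
\[
\delta(H_s)-\delta(H_{s-1})=\delta(P_s)-\delta(P_s\cap H_{s-1})\leq-1.
\]
Hence $0\leq\delta(H_t)\leq|Y|-t\leq\delta_{\widehat A}(Y)$.
\end{proof}

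\subsection{Existence of nets}

Put $p=n-1\geq2$. Let $u_1,\dots,u_p$ be the standard basis of $\Z_L^p$, where $L$ is large, and let $u_0=0$. The \emph{torus} $T$ has vertex set $\Z_L^p$ and an edge $e(v)=v+\{u_0,\dots,u_p\}$ for each vertex $v$. All degrees equal $n$, and
\[
\delta_T(X)=|\{v\in X: e(v)\not\subseteq X\}|.
\]

\begin{lemma}\label{lem:iso}
If $\emptyset\neq X\subsetneq T$, then $\delta_T(X)\geq1$. If $\delta_T(X)<c$ and $L>p^2c$, then $X$ or its complement has at most $(p^2c)^p$ elements.
\end{lemma}

\begin{proof}
Call an axis-parallel line \emph{mixed} if it meets both $X$ and its complement. A mixed line in direction $u_i$ contains some $v\in X$ with $v+u_i\notin X$. So there are at most $\delta_T(X)$ mixed lines in each direction, and the first statement follows.

For the second, let $J\subseteq\Z_L$ be the set of values of the constant coordinates of mixed lines. Then $|J|\leq p^2c$. For $t\notin J$, the hyperplane $v_j=t$ contains no mixed line, so it lies in $X$ or in the complement. Any two such hyperplanes with different $j$ meet. As $p\geq2$, they all lie on the same side, and the other side is contained in $J^p$.
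\end{proof}

\begin{prop}\label{prop:nets}
For every $m\geq1$ and all sufficiently large $K$, there is an $(m,K)$-net.
\end{prop}

\begin{proof}
Let $c=2+3+\dots+(m+1)$ and $K\geq(p^2c)^p$, and take $L$ much larger than $K$. Choose $2c-1$ vertices of $T$ at pairwise distance more than $10K$. Call $c$ of them \emph{marked}, and let $D$ be the set of the others. Obtain $T^-$ from $T$ by deleting the edges $e(v)$ with $v\in D$, so that $\delta(T^-)=c-1$. Partition the marked vertices into classes of sizes $2,\dots,m+1$. Obtain $Q$ from $T^-$ by identifying the class of size $j+1$ to a single vertex $a_j$.

The identification removes $c-m$ vertices and no edges. So (N1) and (N2) hold. Degrees are bounded independently of $L$, so (N5) holds for large $L$.

\emph{Proof of (N3).} We first show that a proper subgraph $H^*$ of $T^-$ with more than $K$ vertices has $\delta(H^*)\geq c$. Suppose not. Then $H^*$ cannot contain all the vertices. By Lemma \ref{lem:iso}, the set $Z$ of missing vertices has at most $K$ elements. Split $Z$ into clusters, connected under the relation of lying on a common edge of $T$. No edge meets two clusters.

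A cluster $Z'$ has diameter less than $K$, so we may compute as in $\Z^p$, where $|Z'-\{u_0,u_1,u_2\}|\geq|Z'|+2$. Thus at least $|Z'|+2$ edges of $T$ meet $Z'$, and at most one of these was deleted. Hence more than $|Z|$ edges of $T^-$ meet $Z$. This gives $\delta(H^*)>\delta(T^-)=c-1$, a contradiction.

Now let $H$ be a non-empty proper subgraph of $Q$, and let $H^*$ be its full preimage in $T^-$. Then $\delta(H)=\delta(H^*)-\sum_{a_j\in H}j$. If $H^*$ has more than $K$ vertices, then $\delta(H)\geq c-(c-m)=m$. Otherwise, each component of $H^*$ has $\delta\geq1$ and contains at most one marked vertex. So $\delta(H^*)\geq\max\{1,\sum_{a_j\in H}(j+1)\}$, as required.

\emph{Proof of (N4).} Consider the cubes $v+\{-1,0\}^p$ for $v\in D$. If $t$ is outside these cubes, none of the edges $e(t+u_i)$ was deleted. Any three of them form a triangle, with corners $t+u_i+u_j$. In particular $e(t)$ is linked to each $e(t+u_i)$. The cubes are far apart and $p\geq2$, so their complement is connected under the steps $\pm u_i$. A point of a cube that is not in $D$ has the form $t+u_i$ with $t$ outside the cubes. Thus $T^-$ is triangle-connected, and so is $Q$.

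At most one corner of a triangle of $Q$ is a base vertex, so its three edges form a connected subgraph of $T$. Hence a triangle-connected set of at most $K$ edges of $Q$ is connected in $T$. It covers at most one marked vertex, so its degrees in $Q$ are at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R$ be a symbol of $\sigma$ of arity $n\geq3$. Associate to a $\sigma$-structure the hypergraph of $n$-sets that carry an $R$-edge. This map is quantifier-free and does not increase the number of edges, so it satisfies P1 and P2. For P3, place one $R$-edge on each new edge of the hypergraph. By Proposition \ref{prop:criterion}, $\M_n$ is isomorphic to a parameter-free reduct of $\M_\sigma$.

By the same proposition and Lemmas \ref{lem:P1}, \ref{lem:P3} and \ref{lem:P2}, $\M_\tau$ is isomorphic to a proper parameter-free reduct of $\M_n$. The composite reduct is proper, since it does not define the hypergraph.
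\end{proof}

\begin{corollary}
Let $\sigma$ have a symbol of arity at least $3$. Then $\M_\sigma$ has reducts $N_J$, for $J\subseteq\omega$, such that $N_J$ is a reduct of $N_{J'}$ if and only if $J\subseteq J'$. Each $N_J$ has a proper reduct isomorphic to $\M_\sigma$.
\end{corollary}

\begin{proof}
Let $\tau$ consist of ternary symbols $S,S_0,S_1,\dots$, and view $\M_\tau$ as a reduct of $\M_\sigma$. Let $N_J$ retain $S$ and the $S_j$ with $j\in J$. Forgetting symbols satisfies P1--P3, and P4 for each forgotten symbol. So $N_J$ defines no forgotten symbol and is generic for its own signature. Theorem \ref{thm:main} therefore applies to it.
\end{proof}

\section{Arity and symmetry in the collapsed construction}\label{sec:collapsed}

Consider one symbol of arity $n\geq3$ with group $\fg$.

\begin{definition}\label{def:violation}
A pair $(F,B)$ of disjoint finite sets, with $B\neq\emptyset$, is \emph{minimal} if $\delta(B/F)=0$, $\delta(B'/F)>0$ for $\emptyset\neq B'\subsetneq B$, and each point of $F$ lies on an edge of $FB$ meeting $B$. These are the minimally simply algebraic pairs of \cite{Hru}.

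A \emph{multiplicity function} assigns to the isomorphism type of each minimal pair an integer $\mu(F,B)\geq\delta(F)$. A \emph{violation} $(F;B_1,\dots,B_t)$ consists of minimal pairs $(F,B_j)$ such that the $B_j$ are pairwise disjoint, the induced structures $FB_j$ are isomorphic over $F$, and $t>\mu(F,B_1)$. Let $\CCb_\mu$ be the class of structures in which $\emptyset$ is strong and there is no violation.
\end{definition}

In a violation, each point of $F$ lies on at least $t>\delta(F)$ edges. For a minimal pair, $\delta(B/FB')<0$ whenever $\emptyset\neq B'\subsetneq B$. So a strong set containing $F$ either contains $B$ or is disjoint from it.

The following is proved in \cite{Hru} for a ternary relation. The proof does not depend on $n$ or $\fg$; see also \cite[Section 2]{EF2}.

\begin{fact}\label{fact}
The finite members of $\CCb_\mu$ have a generic structure $\D_{\fg,\mu}$, which is strongly minimal. A large saturated model $\DD$ of its theory lies in $\CCb_\mu$. In $\DD$, the function $d$ is the dimension given by algebraic closure, and isomorphisms between strong sets are elementary. If $A\strong\DD$ and $A\strong E\in\CCb_\mu$ with $E$ countable, then $E$ embeds strongly in $\DD$ over $A$.
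\end{fact}

\begin{theorem}\label{thm:collapsed}
Let $n,m\geq3$, $\fg\leq S_n$ and $\fh\leq S_m$, and let $\mu,\nu$ be multiplicity functions. If $\D_{\fh,\nu}$ is isomorphic to a reduct of $\D_{\fg,\mu}$, then $m=n$ and $\fh$ is conjugate to $\fg$.
\end{theorem}

We will count, in both structures, the solutions of a long cyclic system of relations. An extra edge on a solution exempts it from the bound $\mu$, so the reduct must be able to see that edge. This yields $m=n$ and, up to conjugacy, $\fg\leq\fh$. Making two solutions overlap then yields $\fg=\fh$.

\subsection{Amalgams and cycles}

The first lemma is the counting argument from Hrushovski's amalgamation lemma \cite{Hru}, in a form that needs only one strong inclusion.

\begin{lemma}\label{lem:amalgam}
Let $E$ be the free amalgam of $E_1,E_2\in\CCb_\mu$ over $A\strong E_2$, and let $(F;B_1,\dots,B_t)$ be a violation in $E$. Then $F\subseteq E_2$. If also $A\strong E_1$, then $F\subseteq A$, and each of $E_1\setminus A$ and $E_2\setminus A$ contains some $B_j$.
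\end{lemma}

\begin{proof}
Suppose $F\not\subseteq E_2$. Then every $B_j$ meets $E_1$. As $E_1$ is strong and contains no violation, $F\not\subseteq E_1$. Each $B_j\subseteq E_1$ supplies its own edge, counted in $\delta(F/E_1)$ but not in $\delta(F/F\cap E_1)$. So there are at most $\delta(F/F\cap E_1)-\delta(F/E_1)$ such $j$. Every other $B_j$ has $\delta(B_j/FE_1)<0$, and since $E_1\strong E$ there are at most $\delta(F/E_1)$ of these. Thus $t\leq\delta(F/F\cap E_1)\leq\delta(F)$, a contradiction.

If also $A\strong E_1$, then $F\subseteq A$ by symmetry. Each $E_i$ is strong and fails to contain some $B_j$, so it is disjoint from that $B_j$.
\end{proof}

\begin{definition}
Let $L>n$, and let $x=(x_i)_{i\in\Z_L}$ consist of disjoint $(n-2)$-tuples. A \emph{cycle} over $x$ is a tuple $y=(y_i)_{i\in\Z_L}$ of further points, with one edge on the underlying set of each $e_i=(y_i,y_{i+1},x_i)$. It is \emph{standard} if these edges are the orbits of the tuples $e_i$.

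A \emph{bouquet} is a structure $xy^1\dots y^t$ whose edges are those of $t$ pairwise disjoint cycles over $x$. A \emph{pinched bouquet} is defined in the same way, except that $y^1_0=y^2_0$.
\end{definition}

For any cycle, $(x,y)$ is a minimal pair. As in \cite{EF2}, we exclude violations by keeping degrees small.

\begin{lemma}\label{lem:bouquet}
Let $\Gamma$ be a bouquet or a pinched bouquet.
\begin{enumerate}[(a)]
\item Edges are strong, and any two distinct points are independent. An edge of $y^s$ spans no point of a cycle disjoint from $y^s$.
\item If $\Gamma$ is not pinched, then $x$ is strong, and so is any union of edges $e_i^s$ and points $y_i^s$ with $s$ fixed. If $\Gamma$ is pinched, then $\Lambda(x)=xy^1y^2$ and $d(x)=|x|-1$.
\item In any violation, $F=x$ and the $B_j$ are three or more of the cycles. If there is no violation, then the disjoint union of $\Gamma$ with a member of $\CCb_\mu$ lies in $\CCb_\mu$.
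\end{enumerate}
\end{lemma}

\begin{proof}
The edges inside a set $X\subseteq\Gamma$ define a graph on $X\setminus x$. If this graph is a forest with $c$ components, then $\delta(X)=|X\cap x|+c$. Otherwise $x\subseteq X$, and $\delta(X)\geq|x|$ unless $X$ contains both pinched cycles, in which case $\delta(X)\geq|x|-1$. This gives (a) and the statements about $x$ in (b). In the unpinched case it also shows that $xy^s$ is strong. A union as in (b) is strong in $xy^s$, since each further edge brings its own tuple $x_i$.

In a violation, $FB_1$ contains an edge, so $\delta(F)=\delta(FB_1)\geq2$ and $t\geq3$. Each point of $F$ therefore lies in $x$ or is the pinch point. As $|F|\geq2$, some point of $F$ is in $x$. Among its edges only two belong to $y^1$ and $y^2$, so some $B_j$ meets a cycle $y^s$ with $s\geq3$. Then
\[
0\leq\delta(B_j\cap y^s/x)\leq\delta(B_j/F(B_j\setminus y^s))\leq0,
\]
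which forces $B_j=y^s$ and $F=x$. The other copies are then cycles as well. The last statement follows from Lemma \ref{lem:amalgam}, since non-empty subsets of $\Gamma$ have $\delta>0$.
\end{proof}

\subsection{Arity}

For the rest of the paper, let $C=\D_{\fg,\mu}$, with relation $R$. Suppose $S$ is a definable relation with $(C,S)\cong\D_{\fh,\nu}$. Let $\DD\succ C$ be large and saturated, and let $\DD'=(\DD,S)$. The set $C$ is algebraically closed, hence strong, in both structures.

Types, algebraic closures and dimensions are now taken over $C$. Unprimed notation refers to $R$, and primed notation to $S$. We write $\delta_C(X)=\delta(X/C)$, and all subsets considered have finitely many points outside $C$. Note that $d(X/Y)\leq d'(X/Y)$. By additivity, if $d(X)=d'(X)$, then $d$ and $d'$ agree on all subsets of $X$.

\begin{prop}\label{prop:edge}
We have $m=n$. Moreover, there is a complete type $q(y,z)$ of two interalgebraic points outside $C$ for which, after a permutation of the variables of $S$, the following holds:
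\[
\text{if } R(z_1,\dots,z_n),\ \ d(z_1\dots z_n)=n-1 \text{ and } q(y_j,z_j) \text{ for all } j, \text{ then } S(y_1,\dots,y_n).
\]
\end{prop}

The proof occupies this subsection. Each entry of a tuple in $S$ is algebraic over the others, so $S$ has Morley rank at most $m-1$. Hence the tuples $e\in S$ with $d(e)=m-1$ realize finitely many types. So there is a bound $\Delta$ on the number of points, and of edges, of $\Lambda(Ce)$ not contained in $C$. Also, pairs from the sets $\Lambda(Ce)\setminus C$ realize only finitely many types. Fix $L$ large compared with $m$, $n$, $\Delta$ and this number of types.

Let $k=\nu(x,y)$ for a standard $S$-cycle $y$ of length $L$, and put $\ell=|x|=L(m-2)$. By Lemma \ref{lem:bouquet} and Fact \ref{fact}, the disjoint union of $C$ and a bouquet $xy^1\dots y^k$ of standard cycles embeds strongly in $\DD'$ over $C$. The tuple $x$ is independent in $\DD'$. Moving it by an automorphism of $\DD'$ over $C$, we may assume that it is independent in $\DD$. Then $d=d'$ on the bouquet. By Lemma \ref{lem:bouquet}(b), within any one cycle
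\begin{equation}\label{eq:dims}
\begin{gathered}
d(y)=L,\qquad d(e_iY)=m-1+|Y\setminus e_i|\quad\text{for }Y\subseteq y,\\
d(e_ie_{i+1})=2m-3,\qquad d(e_ie_j)=2m-2\quad\text{for }j\neq i,i\pm1.
\end{gathered}
\end{equation}

A set between $Cx$ and $\acl(x)$ is strong exactly when $\delta_C$ takes the value $\ell$ on it. By submodularity, the union of two such strong sets is strong, and is their free amalgam over the intersection.

\begin{lemma}\label{lem:decomp}
Fix one of the cycles. Let $A_i$ be strong sets with $Ce_i\subseteq A_i\subseteq\acl(e_i)$, and let $V_i=A_{i-1}\cap A_i$. Then $d(V_i)=1$, and $A_i\cap A_j=C$ for $j\neq i,i\pm1$. The set $A=\bigcup A_i$ is strong, and each of its edges lies in some $A_i$. For $C\subseteq Z\subseteq A$,
\[
\delta_C(Z)=\sum_i\delta_C(Z\cap A_i)-\sum_i\delta_C(Z\cap V_i).
\]
\end{lemma}

\begin{proof}
The statements about intersections follow from \eqref{eq:dims} and $y_i\in V_i$. Hence the right-hand side exceeds the left by the number of edges of $Z$ lying in no $A_i$. For $Z=A$ the right-hand side is $L(m-1)-L=d(A)\leq\delta_C(A)$. So there are no such edges, and $A$ is strong.
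\end{proof}

For $1\leq s\leq k$ define
\[
G^s_i=\Lambda(Ce_i^s),\qquad V_i^s=G^s_{i-1}\cap G_i^s,\qquad G^s=\bigcup_iG_i^s.
\]
Let $W=\bigcup_sG^s$, $U_i=W\cap\acl(x_i)$ and $U=\bigcup_iU_i$. All these sets are strong; for $U$, note that $\delta_C(U)\leq\sum_i\delta_C(U_i)=\ell$. A point of $V_i^s\setminus C$ is interalgebraic with $y_i^s$, so it is not in $U$.

\begin{lemma}\label{lem:core}
Let $Z$ be strong with $Cx\subseteq Z\subseteq G^s$. Then one of the following holds.
\begin{enumerate}[(i)]
\item For all $i$, $Z\cap G_i^s\subseteq U_i$ and $\delta_C(Z\cap G_i^s)=m-2$.
\item For all $i$, $Z$ meets $V_i^s\setminus C$ and $\delta_C(Z\cap G_i^s)=m-1$.
\end{enumerate}
Call $Z$ \emph{full} in case (ii). There is a least full subset of $G^s$.
\end{lemma}

\begin{proof}
On the strong sets $Z\cap G_i^s$ and $Z\cap V_i^s$, the functions $\delta_C$ and $d$ agree. Put $\epsilon_i=d(Z\cap G_i^s)-(m-2)$ and $\eta_i=d(Z\cap V_i^s)$. These numbers lie in $\{0,1\}$. Neither $y_i^s$ nor $y^s_{i+1}$ is algebraic over $x_i$, so $\epsilon_i\geq\eta_i,\eta_{i+1}$. Lemma \ref{lem:decomp} gives $\sum\epsilon_i=\sum\eta_i$. Thus $\eta_i=\epsilon_i=\eta_{i+1}$ for all $i$, which is the dichotomy.

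If $Z$ and $Z'$ are full, then their union is full and is a free amalgam. Hence $\delta_C(Z\cap Z'\cap V_i^s)=1+1-1$, and $Z\cap Z'$ is full.
\end{proof}

Choose $z_i\in V^1_i\setminus C$ in the least full subset of $G^1$. As $L$ is large, there are $n$ distinct, pairwise non-adjacent indices $v_1,\dots,v_n$ for which the pairs $(y^1_{v_j},z_{v_j})$ have the same type. This type will be $q$.

Let $E^0$ be the free amalgam over $U$ of $W$ and a new copy $UP$ of $UG^1$, where $P$ is the set of new points. Write $y^0$ for the copy of $y^1$, and from now on write $z_i$ for the copy of $z_i$. Let $\delta^0$ and $d^0$ be computed in $E^0$. Both $W$ and $UP$ are strong in $E^0$. The $z_i$ are independent, by \eqref{eq:dims}. Lemma \ref{lem:core}, applied to the intersection of $UX$ with the copy of $G^1$, gives
\begin{equation}\label{eq:core}
\text{if }\emptyset\neq X\subseteq P\text{ and }\delta^0(X/U)\leq0,\text{ then $X$ contains every }z_i.
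\end{equation}

Obtain $E$ from $E^0$ by adding one edge $r$, the orbit of $(z_{v_1},\dots,z_{v_n})$. Let $H$ be the structure that $E$ induces on $UP$. In the next two lemmas, $\delta$ is computed in $E$.

\begin{lemma}
$H\in\CCb_\mu$ and $C\strong H$.
\end{lemma}

\begin{proof}
Let $A_i$ be the set of points of $UP$ spanned by $e_i^0$ in $E^0$, and let $V_i=A_{i-1}\cap A_i$. The $A_i$ cover $UP$. By Lemma \ref{lem:decomp}, each edge of $H$ other than $r$ lies in some $A_i$.

If $A_i\subsetneq X\subseteq H$, then $\delta^0(X/A_i)\geq1$. If moreover $r\subseteq X$, then $\delta^0(X/A_i)\geq n-1\geq2$, by \eqref{eq:dims}. In both cases $\delta(X/A_i)>0$. So $C\strong A_i\strong H$, and a violation with $F\subseteq A_i$ would lie entirely in $A_i$. There is no such violation, because $A_i$ embeds in $\DD$.

The single edge $r$ belongs to $\CCb_\mu$. We build $H$ from it by free amalgams. First add $C$ over $\emptyset$. Next add each $V_i$, over $Cz_i$ if $z_i\in r$ and over $C$ otherwise. Finally add each $A_i$ over $V_iV_{i+1}$. Here $V_iV_{i+1}$ is strong and free over $C$, because it has dimension $2$. At each step we amalgamate over a strong subset of some $A_i$, so by Lemma \ref{lem:amalgam} no violation appears.
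\end{proof}

\begin{lemma}\label{lem:E}
$E\in\CCb_\mu$ and $C\strong E$.
\end{lemma}

\begin{proof}
Put $W_s=UG^1\dots G^s$ and $E_s=W_sP$. Then $E_s$ is the free amalgam of $H$ and $W_s$ over $U\strong W_s$, and $C\strong H=E_0\strong E_1\strong\dots\strong E_k=E$. Suppose that $(F;B_1,\dots,B_t)$ is a violation in $E_s$, with $s\geq1$ least.

By Lemma \ref{lem:amalgam}, $F\subseteq W_s$. Since $W_s\in\CCb_\mu$, we may assume that $X=B_1\cap P$ is non-empty. We have $\delta(X/U)=\delta(B_1/W_s)\leq0$, with strict inequality if $X\neq B_1$. By \eqref{eq:core}, $r\subseteq X$, and if $X\neq B_1$ then $X$ contains every $z_i$.

Suppose $F\not\subseteq U$. No edge joins $W_s\setminus U$ to $P$, so $X\neq B_1$. Therefore
\[
|B_1|\geq L\qquad\text{and}\qquad t>\delta(F)=\delta(FB_1)\geq L-1.
\]
A point of $W_s\setminus W_{s-1}$ lies on at most $2\Delta<L$ edges of $E_s$, since all of them are in $G^s$. So $F\subseteq W_{s-1}$. This inclusion is trivially true if $F\subseteq U$.

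In either case, the minimality of $s$ gives some $B=B_j$ contained in $W_s\setminus W_{s-1}$. Let $Z=W_{s-1}\cap G^s$. Then $F\subseteq Z$, so $\delta(B/Z)=0=\delta(B/F)$. Hence $ZB$ is strong, and every edge of $ZB$ meeting $B$ lies in $FB$. It follows that
\begin{equation}\label{eq:piece}
\delta(B\cap G_i^s/F\cap G_i^s)=\delta_C(ZB\cap G_i^s)-\delta_C(Z\cap G_i^s)\qquad\text{for all }i.
\end{equation}

If $F\not\subseteq U$, then $Z$ is full and \eqref{eq:piece} vanishes for all $i$. As $(F,B)$ is minimal, $B$ lies in a single $G_i^s$. Then $|B|\leq\Delta<L\leq|B_1|$, a contradiction.

If $F\subseteq U$, let $\phi:FB\to FB_1$ be an isomorphism over $F$. The edge $\phi^{-1}(r)$ lies in some $G_i^s$. Put $Y=\phi(B\cap G_i^s)$ and $F_i=F\cap G_i^s$. Then $r\subseteq Y$, and $\delta(Y/F_i)\leq1$ by \eqref{eq:piece}. The set $U\cap G^s$ is not full, so $F_i\subseteq U_i$. Also $\delta(Y\cap U_i/F_i)\geq\delta(Y\cap U_i/F)\geq0$. Thus
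\[
\delta(Y/U_i)\leq\delta(Y/F_i)-\delta(Y\cap U_i/F_i)\leq1,
\]
and so $d^0(r/x_i)\leq\delta^0(Y/U_i)\leq2$. But at most one $y^0_{v_j}$ lies on $e_i^0$, so \eqref{eq:dims} gives $d^0(r/x_i)=n\geq3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:edge}]
By Lemma \ref{lem:E}, there is a strong embedding $f:E\to\DD$ over $C$. Let $t$ be an $m$-tuple of distinct points of $xy^s$, where $0\leq s\leq k$. Call $t$ \emph{critical} if $d^0(r/t)=0$.

If $t$ is not critical, then the strong closure of $Ct$ in $E^0$ does not contain $r$ and remains strong in $E$. So $f(t)$ has the same type as $t$, or as its counterpart in $xy^1$ when $s=0$.

No $t\subseteq W$ is critical. Otherwise the strong closure $Y$ of $Ctr$ in $E^0$ would satisfy $\delta^0(Y\cap P/U)\leq\delta^0(Y/Y\cap W)\leq0$. Then \eqref{eq:core} would give $m\geq d^0(Y)\geq L$.

Let $t\subseteq xy^0$ be critical, and put $b=(y^0_{v_1},\dots,y^0_{v_n})$. The strong closure of $tb$ in the abstract $S$-cycle $xy^0$ has dimension at most $m$. It contains no edge, because $d^0(e_i^0b)\geq(m-1)+(n-1)>m$. So it has at most $m$ points. Hence $b\subseteq t$, the set $t$ carries no edge of the cycle, and $d^0(t)=m$.

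The $k+1$ disjoint tuples $f(y^s)$ cannot all be induced standard cycles over $f(x)$ in $\DD'$, by the choice of $k$. Therefore $S(f(t))$ holds for some critical $t$. As only one edge was added, $d(f(t))\geq m-1$. On the other hand $f(b)$ is dependent, being pointwise interalgebraic with the edge $f(r)$. If there were some $w\in t\setminus b$, then $f(w)$ would not be algebraic over the rest of $f(t)$, which is impossible for a tuple in $S$. So $t$ is a rearrangement of $b$, and $m=n$. Permute the variables of $S$ so that $S(f(b))$ holds.

Finally, let $y_j,z_j$ be any points as in the proposition, and let $Y_j=\Lambda(Cy_jz_j)$. The $z_j$ are pairwise independent, so the $Y_j$ pairwise meet in $C$. Each has $\delta_C(Y_j)=1$, and their union has dimension $n-1$. So the union is strong, and its only edge not contained in some $Y_j$ is the given one. Its isomorphism type over $C$ is thus determined by $q$. Hence $(y_1,\dots,y_n)$ has the same type as $f(b)$.
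\end{proof}

\subsection{Symmetry}

Permuting the variables of $S$ replaces $\fh$ by a conjugate. So it remains to prove $\fg=\fh$, assuming that Proposition \ref{prop:edge} holds with no permutation. We keep $L$, $\ell$ and $q$, let $k$ be the value of $\nu$ on a standard cycle, and release the other notation.

\begin{proof}[Proof of Theorem \ref{thm:collapsed}]
Take $y=(y_1,\dots,y_n)$ and $z$ as in Proposition \ref{prop:edge}. Applying the proposition to $gz$ gives $S(gy)$ for every $g\in\fg$. Since $d'(y)\geq d(y)=n-1$, the set $y$ carries only one $S$-edge. So $\fg\leq\fh$. Suppose for a contradiction that there is some $h\in\fh\setminus\fg$.

\emph{Two overlapping solutions.} Let $uz^1z^2$ be a pinched bouquet for $R$ whose cycles are standard, except that one edge of $z^2$ is the orbit of $h(z^2_0,z^2_1,u_0)$. An isomorphism from $uz^1$ to $uz^2$ over $u$ would have to send each $z_i^1$ to $z_i^2$, so there is none. By Lemma \ref{lem:bouquet}, we may assume that the disjoint union $Cuz^1z^2$ is strong in $\DD$.

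For each point $w$ of this bouquet choose $w^*$ with $q(w^*,w)$, and put $Y_w=\Lambda(Cww^*)$. These sets pairwise meet in $C$. Let $x,y^1,y^2$ be the images of $u,z^1,z^2$ under $w\mapsto w^*$. By Proposition \ref{prop:edge} and $h\in\fh$, both $y^1$ and $y^2$ satisfy the relations of a standard $S$-cycle over $x$. Hence
\[
\delta'(xy^1y^2/C)\leq\ell-1=d(xy^1y^2)\leq d'(xy^1y^2).
\]
So $Cxy^1y^2$ is strong in $\DD'$, and it has no other $S$-edges outside $C$.

A pinched bouquet of $k+1$ standard cycles contains at most $k$ disjoint ones. By Lemma \ref{lem:bouquet} and Fact \ref{fact}, we may extend $xy^1y^2$ to such a bouquet $xy^1\dots y^{k+1}$, whose disjoint union with $C$ is strong in $\DD'$. The functions $d$ and $d'$ agree on it. We will pull the first two cycles apart.

\emph{Separating them.} For $s\geq3$ let $G_i^s=\Lambda(Ce_i^su_i)$. For $s=1,2$ let $G_i^s$ be the union of the $Y_w$ with $w\in z^s_iz^s_{i+1}u_i$. In both cases $G_i^s$ is strong of dimension $n-1$, and contains $e_i^s$ and the $Y_w$ with $w\in u_i$. Put $G^s=\bigcup_iG_i^s$. Adding the $G_i^s$ in cyclic order, each one after the first meets the earlier ones in dimension at least $1$, and the last in dimension at least $2$. So
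\[
\delta_C(G^s)\leq(n-1)+(L-2)(n-2)+(n-3)=\ell.
\]

Let $X_0=\bigcup_{s\geq3}G^s$, and let $X_a=X_0G^a$ for $a=1,2$. By Lemma \ref{lem:bouquet}(a), $X_0\cap Y_w=C$ for $w\in z^1z^2$. In particular, $X_a$ does not contain $\Lambda(Cu)=Cuz^1z^2$. As $d(u)=\ell-1$, every set between $Cu$ and $X_a$ has $\delta_C\geq\ell$. Submodularity now shows that $\delta_C$ takes the value $\ell$ on $G^a$, $X_0$ and $X_a$. Thus $Cu\strong X_0\strong X_a$, and $X_a$ is the free amalgam of $X_0$ and $G^a$. Counting also shows that the only edges of $G^a$ not contained in some $Y_w$ are those of the cycle $z^a$.

Consequently, for non-empty $B\subseteq X_a\setminus X_0$,
\[
\delta(B/X_0)=\sum_{w\in z^a}\delta_C(B\cap Y_w)-|\{i:z_i^a,z^a_{i+1}\in B\}|.
\]
Each non-empty $B\cap Y_w$ contributes at least $1$, so this vanishes only if $z^a\subseteq B$. Therefore the only minimal pair $(F,B)$ with $F\subseteq X_0$ and $B\subseteq X_a\setminus X_0$ is $(u,z^a)$.

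Let $X$ be the abstract free amalgam of $X_1$ and $X_2$ over $X_0$, in which $y^1$ and $y^2$ are disjoint. Since $z^1$ and $z^2$ are not isomorphic over $u$, Lemma \ref{lem:amalgam} gives $X\in\CCb_\mu$. Let $f:X\to\DD$ be a strong embedding over $C$.

The sets $G_i^s$ and $Y_w$ are strong in $X$, so $f$ preserves their types. Thus $S(f(e_i^s))$ holds for all $i$ and $s$, and $f(x)$ is pointwise interalgebraic with the independent tuple $f(u)$. So $f(x)$ is independent in $\DD'$, and $f(xy^s)$ can carry no further $S$-edges. We have found $k+1$ disjoint induced standard cycles over $f(x)$, contradicting $\DD'\in\CCb_\nu$.
\end{proof}

\end{document}
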